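\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Re{\operatorname{Re}}
\def\oli{\overline}

\title[Connected levels on Grauert type surfaces]
{Connectedness of levels on Grauert type surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32U10; Secondary 32E05, 32T35}
\keywords{Weakly complete surfaces, Pluriharmonic functions,
Levi-flat hypersurfaces}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a noncompact complex surface (surfaces are always smooth and
connected). One says that $X$ is \emph{of Grauert type} if it carries a real
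analytic plurisubharmonic exhaustion $\alpha$ such that each component of each
regular level of $\alpha$ is a Levi-flat hypersurface in which every complex
leaf is dense.

Mongodi, Slodkowski and Tomassini showed in \cite{mst} that a proper
pluriharmonic function $\chi$ then exists, either on the complement of a compact
curve in $X$ or on a double cover of $X$. In \cite[Theorem 3.1]{gts} they proved
that the levels of such a function are connected. Their proof uses a
triangulation of the critical curves, the local maximum property of limits of
analytic sets, a theorem of Tworzewski and Winiarski \cite{two} on the
continuity of intersections, Ehresmann's theorem and a covering space argument.

The aim of this note is to prove the same theorem from Weierstrass preparation,
the local parametrization of curves and Harnack's inequality. Instead of
following the levels across the critical values, we look at a single set. If
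$\{\chi>s\}$ is disconnected, then at some height $c$ two parts of $\{\chi>c\}$
touch. The set where they touch turns out to be a whole compact fibre of a
holomorphic function. The nearby fibres are then compact curves, which is
impossible. No result of \cite{mst} or \cite{gts} is used.

The alternative between connected levels and a fibration over a curve goes back
to Simpson \cite{sim}, for holomorphic $1$-forms on projective manifolds; see
\cite{nr,zhou} for related results on noncompact K\"ahler manifolds. Two ideas
are taken from the authors of \cite{gts}: gluing normalized pluriharmonic
conjugates \cite[Lemma 4.1]{mst}, \cite[Lemma 2.2]{gts}, and the fact that nearby
fibres accumulate on every branch of the special one \cite[Theorem 3.5]{gts}.
We give short direct proofs of both, in the forms we need. The height $c$ is the
usual minimax value of mountain pass arguments.

Section 2 contains two remarks on families of compact curves, and Section 3 the
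proof of the theorem. In Section 4, which is independent of the others, we also
shorten the construction of \cite[Theorem 4.1]{gts}, which shows that the double
cover can be necessary.

\section{Families of compact curves}

The only property of Grauert type surfaces that we need is the following:
\begin{equation}\tag{N}\label{N}
\text{no nonempty open subset is a union of compact complex curves.}
\end{equation}

\begin{lemma}\label{nocurves}
A Grauert type surface satisfies \eqref{N}.
\end{lemma}

\begin{proof}
The exhaustion $\alpha$ is real analytic and nonconstant, so by Sard's theorem
every nonempty open set meets a regular level $M$. Suppose that an irreducible
compact curve $C$ passes through $x\in M$. By the maximum principle,
$C\subset M$. Every branch of $C$ is then tangent to the Levi foliation, hence is
an open piece of a leaf. Thus $C$ meets the leaf through $x$ in an open and
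closed subset of that leaf, and so contains it. This leaf cannot be dense in a
real hypersurface.
\end{proof}

In the other direction, here is how we shall produce compact curves.

\begin{lemma}\label{glue}
Let $\chi$ be a nonconstant pluriharmonic function on a surface $W$, let
$c\in\R$, and let $K\subset W$ be compact and nonempty. Suppose that, near each
$p\in K$, the set $K$ is the zero set of a holomorphic function $f_p$ with
$\Re f_p=\chi-c$. Then $W$ does not satisfy \eqref{N}.
\end{lemma}

\begin{proof}
Fix a Riemannian metric on $W$; its balls are connected. Choose $r_p>0$ such that
the hypothesis holds on $B(p,3r_p)$. If $B(p,r_p)$ meets $B(q,r_q)$ and
$r_q\le r_p$, then $B(q,r_q)\subset B(p,3r_p)$. On $B(q,r_q)$ the function
$f_p-f_q$ has zero real part and vanishes at $q$, so it is zero. Hence the $f_p$
define a holomorphic function $F$ on $V=\bigcup_{p\in K}B(p,r_p)$, nowhere
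locally constant, with $F^{-1}(0)=K$.

Take an open set $V'$ with $K\subset V'\Subset V$, and $\epsilon>0$ such that
$|F|\ge\epsilon$ on $\partial V'$. The nonempty open set
$V'\cap\{|F|<\epsilon\}$ is the union of the fibres $V'\cap\{F=s\}$,
$|s|<\epsilon$, and those that are nonempty are compact curves.
\end{proof}

\section{Connectedness of the levels}

\begin{theorem}\label{main}
Let $W$ be a surface of Grauert type or, more generally, a surface satisfying
\eqref{N}. If $\chi:W\to(a,b)$, $-\infty\le a<b\le+\infty$, is proper and
pluriharmonic, then all the levels of $\chi$ are connected.
\end{theorem}

We write $\Delta$ for the unit disc, and recall the local parametrization of
curves (Puiseux; see \cite{chi}). If $Z$ is an analytic set of dimension at most
$1$ and $p\in Z$, then some neighbourhood of $p$ in $Z$ is covered by the images
of finitely many holomorphic maps $\gamma:\Delta\to Z$ with $\gamma(0)=p$. We
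call them \emph{discs through $p$}.

We begin with a local statement.

\begin{lemma}\label{local}
Let $f$ be a nonconstant holomorphic function on a ball of $\C^2$ centred at $p$,
with $f(p)=0$, and let $A$ be an open and closed subset of $\{\Re f>0\}$. If
$p\in\oli A$, then $\oli A$ contains a neighbourhood of $p$ in $\{f=0\}$.
\end{lemma}

\begin{proof}
Choose linear coordinates $(z,w)$ centred at $p$ such that $f(0,w)$ vanishes to
finite order $k$ at $w=0$. Take a small bidisc $D=\{|z|<\delta,\ |w|<r\}$, with
$r<1/2$, and $\epsilon>0$ such that
\[
f(0,w)\ne0\ \text{ for }0<|w|\le r,\qquad
|f(z,w)|>\epsilon\ \text{ for }|z|\le\delta,\ |w|=r.
\]
By the argument principle, for $|z|<\delta$ and $|s|<\epsilon$ the equation
$f(z,w)=s$ has exactly $k$ roots with $|w|<r$, counted with multiplicity.

Pick $p_n\in A\cap D$ with $p_n\to p$ and $|f(p_n)|<\epsilon$. Put $s_n=f(p_n)$,
so that $\Re s_n>0$ and $s_n\to0$. Define
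\[
P_n(z,w)=\prod_j(w-w_j),\qquad (z,w)\in D,
\]
where $w_j$ runs, with multiplicity, over those roots of $f(z,\cdot)=s_n$ for
which $(z,w_j)\in A\cap D$. Membership in $A$ is locally constant on
$\{\Re f>0\}$. Therefore, for $z$ near any given $z_0$, $P_n$ is the product of
the Weierstrass polynomials of $f-s_n$ at the points of $A\cap D\cap\{f=s_n\}$
lying over $z_0$. It follows that $P_n$ is holomorphic and that its degree in $w$
does not depend on $z$. This degree is at most $k$, and it is at least $1$
because $P_n(p_n)=0$.

Each factor of $P_n$ has modulus less than $1$. Hence
\begin{equation}\label{dist}
\operatorname{dist}(q,A)^k\le|P_n(q)|<1\qquad(q\in D).
\end{equation}
Moreover $P_n(p)\to0$, since all the roots of $f(0,\cdot)=s_n$ in $\{|w|<r\}$
tend to $0$.

Now let $\gamma$ be a disc through $p$ in $D\cap\{f=0\}$. As $s_n\ne0$, $P_n$ has
no zeros on $\gamma(\Delta)$. So $u_n=-\log|P_n\circ\gamma|$ is a positive
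harmonic function, and Harnack's inequality gives
\[
u_n(\zeta)\ge\frac{1-|\zeta|}{1+|\zeta|}\,u_n(0)\longrightarrow+\infty
\qquad(\zeta\in\Delta).
\]
By \eqref{dist}, $\gamma(\Delta)\subset\oli A$. Such discs cover a neighbourhood
of $p$ in $\{f=0\}$.
\end{proof}

\begin{propos}\label{super}
Let $W$ be a surface satisfying \eqref{N} and $\chi:W\to(a,b)$ a proper
nonconstant pluriharmonic function. Then $\{\chi>s\}$ is connected for every
$s\in(a,b)$.
\end{propos}

\begin{proof}
Suppose that $x$ and $y$ lie in different components of $\{\chi>s\}$, and let
\[
c=\sup_\sigma\ \min\,(\chi\circ\sigma),
\]
where $\sigma$ runs over the paths in $W$ from $x$ to $y$. Then $a<c\le s$, and
no path joins $x$ to $y$ in $\{\chi>c\}$. Hence $\{\chi>c\}$ is the union of two
disjoint open sets $A\ni x$ and $B\ni y$. Put
\[
K=\oli A\cap\oli B .
\]
This is a closed subset of $\{\chi=c\}$, so it is compact. We check the other
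hypotheses of Lemma \ref{glue}.

\medskip

\emph{$K$ is not empty.} Since $\chi$ has no local maximum,
$\oli A\cup\oli B=\{\chi\ge c\}$. If $\oli A$ and $\oli B$ were disjoint, they
would have disjoint open neighbourhoods $U$ and $V$. On the closed set
$E=W\setminus(U\cup V)$ we would have $\chi<c$, and so $\sup_E\chi<c$ by
properness. But every path from $x$ to $y$ meets $E$, against the definition
of $c$.

\medskip

\emph{$K$ is locally a zero set.} Let $p\in K$. On a coordinate ball centred at
$p$ write $\chi-c=\Re f$, with $f$ holomorphic and $f(p)=0$. Lemma \ref{local},
applied to $A$ and to $B$, shows that $\{f=0\}\subset K$ near $p$.

Conversely, a regular point of $\{\chi=c\}$ has a neighbourhood whose
intersection with $\{\chi>c\}$ is connected, and so misses $A$ or $B$. Therefore
$df=0$ at the points of $K$ in the ball. Near $p$, the analytic set $\{df=0\}$ is
covered by discs through $p$, and on each of them $f$ is constant, hence zero.
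Thus $K=\{f=0\}$ near $p$.

\medskip

Lemma \ref{glue} now contradicts \eqref{N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{nocurves}, $W$ satisfies \eqref{N} in either case, and we may
assume $\chi$ nonconstant. Let $t\in\chi(W)$ and $a<t-\epsilon<t+\epsilon<b$. By
Proposition \ref{super}, $W'=\{\chi>t-\epsilon\}$ is connected. It is again a
surface satisfying \eqref{N}, and $-\chi:W'\to(-b,\epsilon-t)$ is proper. A second
application of the proposition shows that $\{|\chi-t|<\epsilon\}$ is connected.
Hence
\[
\chi^{-1}(t)=\bigcap_{\epsilon>0}\oli{\{|\chi-t|<\epsilon\}}
\]
is a decreasing intersection of compact connected sets (for small $\epsilon$),
and so it is connected.
\end{proof}

A nonconstant $\chi$ is both an open and a closed map, so it is onto $(a,b)$.
Applying Proposition \ref{super} to $\pm\chi$, we get the following.

\begin{corol}
A noncompact surface as in Theorem \ref{main} has exactly two ends.
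\end{corol}

\begin{rem}
Property \eqref{N} passes to open subsets and to covering spaces, so the theorem
applies directly in both situations of \cite{mst} recalled in the Introduction.
It cannot be dropped: on $(\C\setminus\{\pm1\})\times\mathbb P^1$ the function
$\log|z^2-1|$ is proper and pluriharmonic, and its negative levels are
disconnected.
\end{rem}

\section{Examples with dihedral monodromy}

The surfaces of \cite[Theorem 4.1]{gts} come from flat line bundles which are
turned into their duals by an involution of the base. We build surfaces of the
same kind by the classical suspension of a representation, which avoids cocycles
and the Picard variety.

\begin{theorem}\label{example}
There is a Grauert type surface $X^*$ with a holomorphic involution $T$ without
fixed points, such that $X=X^*/\langle T\rangle$ is of Grauert type and every
pluriharmonic function on $X$ is constant.
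\end{theorem}

\begin{proof}
Let $\Delta/\Gamma$ be a compact Riemann surface of genus $g\ge2$, with
\[
\Gamma=\langle a_1,b_1,\dots,a_g,b_g\mid[a_1,b_1]\cdots[a_g,b_g]=1\rangle ,
\]
and let $\lambda$ be a unimodular number which is not a root of unity. Define
$\rho:\Gamma\to\operatorname{Aut}(\C^*)$ by
\[
\rho(a_1)(w)=\lambda w,\qquad\rho(a_2)(w)=1/w,
\]
sending all other generators to the identity. The relation is respected because
every $\rho(b_j)$ is trivial. Each $\rho(\gamma)$ has the form
$w\mapsto\lambda^mw^{\pm1}$, and the elements with exponent $+1$ form a subgroup
$\Gamma_0$ of index $2$. The action $\gamma(z,w)=(\gamma z,\rho(\gamma)w)$ on
$\Delta\times\C^*$ is free and properly discontinuous. Set
\[
X^*=(\Delta\times\C^*)/\Gamma_0,\qquad X=(\Delta\times\C^*)/\Gamma,
\]
and let $T$ be the deck involution of the unramified double cover $X^*\to X$.

The function $(\log|w|)^2$ descends to a real analytic plurisubharmonic function
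on both surfaces, and it is an exhaustion because $\Delta/\Gamma_0$ is compact.
In either surface, the components of its regular levels are the images of the
hypersurfaces $H_r=\Delta\times\{|w|=r\}$, $r\ne1$. These are Levi-flat, and
their leaves are the images of the discs $\Delta\times\{w\}$. Since
$a_1\in\Gamma_0$, the discs $\Delta\times\{\lambda^mw\}$, $m\in\Z$, all have the
same image, and their union is dense in $H_{|w|}$. So $X^*$ and $X$ are of Grauert
type.

Let $u$ be a pluriharmonic function on $X$, lifted to $\Delta\times\C^*$. For each
$r>0$ the image of $H_r$ is compact, so $u|_{H_r}$ attains its maximum, say on
$\Delta\times\{w_0\}$. Then $u$ is constant on this disc, hence on $H_r$ by
invariance and density. Thus $u$ is a radial harmonic function of $w$, that is,
$u=c_1\log|w|+c_2$. Invariance under $a_2$ gives $c_1=0$.
\end{proof}

\begin{rem}
The fundamental groups of $X$ and $X^*$ surject onto $\Gamma$ and $\Gamma_0$, so
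their first Betti numbers are at least $2g$. Letting $g$ vary, we obtain
infinitely many examples which are pairwise not homeomorphic.
\end{rem}

\end{document}
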